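\documentclass[letterpaper]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\br}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\hC}{\widehat{\mathbb C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A short uniformization of Gromov hyperbolic domains]{A short proof of the uniformization of Gromov hyperbolic domains by circle domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Karafyllia and Ntalampekos that every Gromov hyperbolic domain in the Riemann sphere can be mapped conformally onto a uniform circle domain, uniquely up to M\"obius transformations. Existence, uniformity, and uniqueness are deduced from one inequality of Gehring--Hayman type, which we prove directly from the thinness of triangles. The uniformity constant that we obtain depends only on the hyperbolicity constant.
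\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subsetneq\hC$ be a domain, let $\sigma$ be the spherical metric, and let $d_\Omega(z)$ be the spherical distance from $z$ to $\partial\Omega$. The \textit{quasihyperbolic metric} $k$ of $\Omega$ is the length metric with element $ds_k=ds_\sigma/d_\Omega$. We write $[x,y]$ for any geodesic of this metric from $x$ to $y$. The domain $\Omega$ is \textit{$\delta$-hyperbolic} if every point on a side of a geodesic triangle has distance at most $\delta$ from one of the remaining sides, and \textit{Gromov hyperbolic} if this holds for some $\delta$.

A domain $D\subsetneq\hC$ is \textit{(spherical) $A$-uniform} if any $x,y\in D$ are the endpoints of a curve $\gamma\colon[0,1]\to D$ with
$$\ell_\sigma(\gamma)\le A\sigma(x,y)\quad\text{and}\quad \min\{\ell_\sigma(\gamma|_{[0,t]}),\ell_\sigma(\gamma|_{[t,1]})\}\le A\,d_D(\gamma(t))$$
for all $t\in[0,1]$. It is a \textit{circle domain} if every component of $\hC\setminus D$ is a closed round disk or a point. Uniform domains and their conformal images are Gromov hyperbolic; see \cite[Theorem 1.11]{BHK} and \cite[Section 4.1]{KN24}. Bonk, Heinonen, and Koskela \cite{BHK} conjectured that, conversely, every Gromov hyperbolic domain is a conformal image of a uniform circle domain. This was proved by Karafyllia and Ntalampekos \cite[Theorem 1.2]{KN24}. We give a new proof of their theorem, in the following form.

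\begin{theorem}\label{theorem:main}
Every $\delta$-hyperbolic domain $\Omega\subsetneq\hC$ admits a conformal map onto a circle domain. Any two such maps differ by postcomposition with a M\"obius transformation, and the image of each of them is $A$-uniform, where $A$ depends only on $\delta$.
\end{theorem}

In \cite{KN24} the constant $A$ also depends on the spherical inradius of $\Omega$, and it is left open whether this is necessary. Theorem \ref{theorem:main} shows that it is not.

The existence statement is a case of Koebe's conjecture that all domains in $\hC$ are conformally equivalent to circle domains. Earlier cases include countably connected domains \cite{HS} and uniform domains \cite{HerK}. The proof in \cite{KN24} first uses the theory of \cite{BHK} to replace $\Omega$ by an inner uniform slit domain. Its main work is to show, through the separation and bounded turning of the complementary components, that inner uniformity survives when the small components are filled in. Results on Loewner spaces and quasisymmetric maps then control the approximating circle domains. The same authors later obtained existence for all John domains \cite{KN26}, using packing estimates, transboundary modulus, and an extended kernel theorem. This gives a second proof, after the same reduction from \cite{BHK}. A proof of the full conjecture has recently been announced \cite{OAI}. The uniqueness statement is obtained in \cite{KN24} from the rigidity theorem of Ntalampekos and Younsi \cite{NY}, which rests on Schottky groups and quasiconformal deformations.

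We use none of these results. We work in $\Omega$ itself and approximate it from the inside, essentially by quasihyperbolic balls, so the geometry of its complementary components plays no role. Fix $o\in\Omega$ and set $K_r=\{z\in\Omega:k(o,z)\le r\}$. We may and do assume that $\delta\ge1$. Hyperbolicity enters only through the next statement.

\begin{theorem}\label{theorem:gh}
Let $\Omega$ be $\delta$-hyperbolic. For each integer $n\ge\delta$ there exists a finitely connected domain $\Omega_n$ with $K_n\subset\Omega_n\subset K_{n+1}$ and the following property. If $g\colon\Omega_n\to\C$ is a conformal embedding and $\beta$ is a curve in $\Omega_n$ from $x$ to $y$, then
$$|g(z)-g(x)|\le C(\delta)\diam_e g(\beta)\quad\text{for all } z\in[x,y]\cap K_n.$$
\end{theorem}

Here $[x,y]$ is a geodesic of $\Omega$, and the subscript $e$ refers to the Euclidean metric. We apply the theorem to a map of $\Omega_n$ onto a circle domain, followed by a M\"obius transformation that sends an arbitrary omitted point to $\infty$. The outcome is the cross-ratio inequality by which Martio \cite{Martio} characterized uniform domains. This inequality passes to the limit as $n\to\infty$, forces the limit domain to be a uniform circle domain, and also yields uniqueness. The outside results that we need are Koebe's theorem for finitely connected domains, the kernel and distortion theorems, the Hardy--Littlewood maximal inequality, basic plane topology, and the Circle Index Lemma.

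Several ideas come from earlier work. As in \cite{KN24}, it is uniformity that keeps the limit circular. Exhaustions were studied in connection with Koebe's conjecture in \cite{Rajala,NR}; by \cite{Rajala}, an arbitrary exhaustion need not produce a circle domain. The inequality of Gehring and Hayman \cite{GH} is known for Gromov hyperbolic domains \cite{BHK,KLM}, and the point of Theorem \ref{theorem:gh} is that $g$ need only be defined on $\Omega_n$. Its proof combines the conformal deformation of \cite[Chapter 4]{BHK} with a chaining argument of the kind used for capacity bounds in \cite{HeiK}. For uniqueness we combine the fixed-point index method of He and Schramm \cite{HS} with a covering argument in the spirit of Jones and Smirnov \cite{JS}.

Section \ref{section:gh} proves Theorem \ref{theorem:gh}, Section \ref{section:circle} draws its consequences for circle domains, and Section \ref{section:main} assembles the proof of Theorem \ref{theorem:main}.

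\section{The Gehring--Hayman inequality in an exhaustion}\label{section:gh}

Distances, open disks $B(z,r)$, and segments are spherical unless we say otherwise. We denote by $C(a)$ a constant that depends only on $a$ and may change from line to line. We often identify a curve with its image.

In this section $\Omega$ is $\delta$-hyperbolic and $d=d_\Omega$. We use the elementary facts that $(\Omega,k)$ is geodesic, that its closed balls are compact, and that
\begin{align}\label{eq:basic}
\sigma(a,b)\le(e^{k(a,b)}-1)\,d(a)\quad\text{for } a,b\in\Omega;
\end{align}
see \cite[Chapter 2]{BHK}. Upper bounds for $k$ are obtained by integrating along segments, noting that open disks of radius at most $\pi/2$ are convex.

\subsection{Construction of the exhaustion}
Choose a finite set $P_n\subset K_n$ such that the disks $B(w,d(w)/4)$, $w\in P_n$, cover $K_n$, and define
$$\Omega_n=\bigcup_{w\in P_n}B(w,d(w)/2).$$
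This set is connected because $K_n$ is, and it is finitely connected because it is a finite union of round disks. We have $K_n\subset\Omega_n\subset K_{n+1}$. If $a\in B(w,d(w)/4)$, then $d(a)\le5d(w)/4$. Hence
\begin{align}\label{eq:inside}
B(a,d(a)/5)\subset\Omega_n\quad\text{for all } a\in K_n.
\end{align}

\subsection{A weighted metric}
Fix $z\in\Omega$. The \textit{weighted length} of a rectifiable curve $\alpha$ in $\Omega$ is
$$L(\alpha)=\int_\alpha 2^{-k(z,\cdot)/\delta}\,ds_k.$$
Let $\rho_z(a,b)$ be the infimum of $L(\alpha)$ over such curves from $a$ to $b$. This is a metric on $\Omega$, and $\rho_z\le k$. The first lemma is a special case of estimates in \cite[Chapters 4 and 5]{BHK}. We prove it by the usual bisection argument.

\begin{lemma}[Separation of endpoints]\label{lemma:separation}
If $z\in[x,y]$ and $k(x,y)\ge1/20$, then $\rho_z(x,y)\ge1/80$.
\end{lemma}

\begin{proof}
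Let $\alpha_0$ be a rectifiable curve from $x$ to $y$. We choose nested subcurves $\alpha_j$ such that $L(\alpha_j)=2^{-j}L(\alpha_0)$ and some geodesic between the endpoints of $\alpha_j$ comes within $k$-distance $j\delta$ of $z$. To do so, cut $\alpha_j$ into two halves of equal weighted length. By the thinness of triangles, one of them can serve as $\alpha_{j+1}$.

Let $j\ge1$ be the first index for which $\alpha_j$ has $k$-length less than $1/20$. An endpoint of $\alpha_j$ is then within $k$-distance $j\delta+1/20$ of $z$. It lies on a subcurve of $\alpha_{j-1}$ of $k$-length $1/20$, along which $k(z,\cdot)\le j\delta+1/10\le(j+1)\delta$. Therefore $2^{1-j}L(\alpha_0)\ge2^{-j-1}/20$, that is, $L(\alpha_0)\ge1/80$.
\end{proof}

\begin{lemma}[Chains of disks]\label{lemma:chain}
Let $z\in K_n$ and $b\in\Omega_n$. There exist disks $B_i=B(c_i,r_i)\subset\Omega_n$, $i\ge0$, of $k$-diameter less than $1/20$, such that $c_0=z$, $c_i\to b$, $\sigma(c_i,c_{i+1})<r_i/2$, and
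$$\sum_{i\ge0}\sqrt{\varepsilon_i}\le C(\delta),\quad\text{where}\quad\varepsilon_i=\sup_{a\in B_i}\rho_z(a,b).$$
\end{lemma}

\begin{proof}
Choose $w\in P_n$ with $b\in Q=B(w,d(w)/2)$. Moving from $z$ and $w$ towards $o$ by $k$-distance at most $\delta$, we reach points $z',w'\in K_{n-\delta}$. The triangle with vertices $o,z',w'$ is thin, so $[z',w']\subset K_n$. We obtain a curve $\alpha\colon[0,S]\to K_n$ from $z$ to $w$ through $z'$ and $w'$, parametrized by $k$-length, with $S\le k(z,w)+4\delta$. In particular,
\begin{align}\label{eq:escape}
k(z,\alpha(s))\ge k(z,w)-(S-s)\ge s-4\delta.
\end{align}

The chain starts with the disks given by $c_i=\alpha(i/400)$ and $r_i=d(c_i)/100$, for $0\le i<400S$. They lie in $\Omega_n$ by \eqref{eq:inside}. It continues with the disks $B(w_j,q^jd(w)/100)$, $j\ge0$, where $q=99/100$ and $w_j$ is the point of the segment from $w$ to $b$ with $\sigma(w_j,b)=q^j\sigma(w,b)$. These lie in $Q$. The inequality $\sigma(c_i,c_{i+1})<r_i/2$ follows from \eqref{eq:basic} in the first part of the chain and from $\sigma(w,b)<d(w)/2$ in the second. On each $B_i$ we have $d\ge50r_i$, so its $k$-diameter is at most $1/25$.

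A point of a disk $B_i$ in the first part is joined to $b$ by $\alpha|_{[i/400,S]}$ together with two segments of $k$-length at most $1$. By \eqref{eq:escape}, $\varepsilon_i\le C(\delta)2^{-i/(400\delta)}$. A point $a$ of the disk centered at $w_j$ satisfies $\sigma(a,b)\le q^jd(w)$, so $\rho_z(a,b)\le k(a,b)\le2q^j$. Summing two geometric series gives the conclusion.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:gh}}
We may assume that $x\ne y$. Suppose first that $k(x,y)<1/20$. By \eqref{eq:basic}, the points $x,y$ lie in $B(z,d(z)/10)$, and
$$\sigma(z,x)\le2k(x,y)d(z)\le3\sigma(x,y).$$
By \eqref{eq:inside}, $g$ is univalent in $B(z,d(z)/5)$. Koebe's distortion theorem \cite[Section 1.3]{Pommerenke}, applied in a stereographic coordinate centered at $z$, shows that $|g(a)-g(b)|/\sigma(a,b)$ varies by at most an absolute factor over distinct $a,b\in B(z,d(z)/10)$. Thus $|g(z)-g(x)|\le C|g(y)-g(x)|$, which suffices.

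Now let $k(x,y)\ge1/20$. Normalize so that $g(x)=0$ and $\diam_eg(\beta)=1$, and set
$$u=\log\log\max\{|g|,e\}.$$
This function is non-negative, locally Lipschitz, and zero on $\beta$. It suffices to show that $u(z)\le C(\delta)$. By the conformal invariance of the Dirichlet integral,
$$\int_{\Omega_n}|\nabla u|^2\le2\pi\int_e^\infty\frac{dr}{r\log^2r}=2\pi.$$

We first choose a point of $\beta$ near which $u$ has little energy. Let $\varphi=\rho_z(x,\cdot)$ and define a measure on $\R$ by $\nu(E)=\int_{\Omega_n\cap\varphi^{-1}(E)}|\nabla u|^2$. By the Hardy--Littlewood maximal inequality, the set of $t\in\R$ such that $\nu([t-r,t+r])>\lambda r$ for some $r>0$ has length at most $6\nu(\R)/\lambda$. For a suitable absolute constant $\lambda$ this is less than $1/80$. Since $\varphi(\beta)\supset[0,1/80]$ by Lemma \ref{lemma:separation}, there exists $b\in\beta$ with
$$\nu([\varphi(b)-r,\varphi(b)+r])\le\lambda r\quad\text{for all } r>0.$$
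Let $B_i$, $i\ge0$, be the chain from $z$ to $b$ given by Lemma \ref{lemma:chain}. As $|\varphi-\varphi(b)|\le\varepsilon_i$ on $B_i$, we have $\int_{B_i}|\nabla u|^2\le\lambda\varepsilon_i$.

Let $\Delta=\br B(c_i,r)$, where $r_i/2<r<r_i$. The maximum of $u$ over $\Delta$ is attained on $\partial\Delta$, by the maximum principle for $g$. So is the minimum. Indeed, if $x\notin\Delta$, then $g$ has no zero in $\Delta$. If $x\in\Delta$, then $y\notin\Delta$ because $k(x,y)\ge1/20$, so $\beta$ meets $\partial\Delta$, and $u$ vanishes at such a point. Consequently $|u(c_i)-u(c_{i+1})|\le\int_{\partial\Delta}|\nabla u|\,ds_\sigma$ for almost every $r$. Averaging over $r$ and using the Cauchy--Schwarz inequality, we obtain
$$|u(c_i)-u(c_{i+1})|\le\frac2{r_i}\int_{B_i}|\nabla u|\le2\sqrt{\pi\lambda\varepsilon_i}.$$
Since $c_0=z$ and $u(c_i)\to u(b)=0$, summation over $i$ gives $u(z)\le C(\delta)$. \qed

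\section{Circle domains and Martio curves}\label{section:circle}

Let $D\subsetneq\hC$ be a domain and $M\ge1$. We call a curve $\gamma$ in $D$ an \textit{$M$-Martio curve} if, for both labelings $x,y$ of its endpoints,
\begin{align}\label{eq:martio}
\sigma(z,x)\,\sigma(y,\zeta)\le M\sigma(x,y)\,\sigma(z,\zeta)\quad\text{for all $z\in\gamma$ and $\zeta\in\partial D$.}
\end{align}
Such a curve satisfies
\begin{align}\label{eq:cigar}
\min\{\sigma(z,x),\sigma(z,y)\}\le4M\,d_D(z)\quad\text{for all } z\in\gamma.
\end{align}
To see this, let $\sigma(z,x)\le\sigma(z,y)$ and let $\zeta\in\partial D$ be closest to $z$. If $d_D(z)\ge\sigma(z,y)/2$, then \eqref{eq:cigar} is clear. Otherwise $\sigma(y,\zeta)\ge\sigma(z,y)/2\ge\sigma(x,y)/4$, and it follows from \eqref{eq:martio}.

\subsection{Conformal images of geodesics}
The following property of circle domains is well known; compare \cite[Section 2.3]{KN24}.

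\begin{lemma}\label{lemma:connected}
If $D$ is a circle domain and $B$ is an open round disk, then $D\cap B$ is connected.
\end{lemma}

\begin{proof}
We may assume that $B$ is the unit disk. Let $x,y\in D\cap B$ and $E=\hC\setminus D$. The components of $E$ that meet both $B$ and $\hC\setminus B$ are disjoint closed disks, so they form a locally finite family in $B$. The boundary of each of them meets $B$ in a connected set. Following the Euclidean segment from $x$ to $y$ and passing closely around these disks, we obtain a curve $\alpha$ in $B$ that meets only components of $E$ contained in $B$.

A component of the compact set $E$ is the intersection of the relatively open and closed subsets of $E$ that contain it. Hence, by compactness, $\alpha\cap E$ lies in a relatively open and closed set $E_1\subset E$ with $E_1\subset B$. The compact sets $E_1$ and $E_2=(E\setminus E_1)\cup(\hC\setminus B)$ are disjoint. Neither separates $x$ from $y$, since $E_1$ misses $D$ and $E_2$ misses $\alpha$. By Janiszewski's theorem \cite[Section 1.1]{Pommerenke}, neither does their union, which is $\hC\setminus(D\cap B)$.
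\end{proof}

\begin{prop}[Cross-ratio inequality]\label{prop:cross}
Let $\Omega$ and $\Omega_n$ be as in Theorem \ref{theorem:gh}. There exists $M=M(\delta)$ with the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{cross:n} Let $f$ map $\Omega_n$ conformally onto a circle domain $D$. If $x,y\in\Omega_n$, $z\in[x,y]\cap K_n$, and $\zeta\in\hC\setminus D$, then
$$\sigma(f(z),f(x))\,\sigma(f(y),\zeta)\le M\sigma(f(x),f(y))\,\sigma(f(z),\zeta).$$
\item\label{cross:all} A conformal map $f$ of $\Omega$ onto a circle domain $D$ takes every geodesic $[x,y]$ to an $M$-Martio curve.
\end{enumerate}
\end{prop}

\begin{proof}
In either case let $x\ne y$ and $\zeta\notin D$. Set $g=T\circ f$, where $T$ is a M\"obius transformation with $T(\zeta)=\infty$. Then $T(D)\subset\C$ is a circle domain. By Lemma \ref{lemma:connected}, there is a curve $\beta$ from $x$ to $y$ in the domain of $f$ with $\diam_eg(\beta)\le2|g(y)-g(x)|$. In case \ref{cross:all}, choose $n$ so large that $K_n$ contains $\beta$ and $[x,y]$. Theorem \ref{theorem:gh} and the M\"obius invariance of cross-ratios give
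$$\frac{\chi(f(z),f(x))\,\chi(f(y),\zeta)}{\chi(f(x),f(y))\,\chi(f(z),\zeta)}=\frac{|g(z)-g(x)|}{|g(y)-g(x)|}\le C(\delta),$$
where $\chi$ is the chordal metric. Finally, $\chi\le\sigma\le\frac\pi2\chi$.
\end{proof}

\subsection{Uniformity}
The Euclidean version of the next lemma is due to Martio \cite{Martio}; see also \cite{Vaisala}. We include a proof for the spherical metric.

\begin{lemma}[Martio's criterion]\label{lemma:uniform}
If any two points of a domain $D\subsetneq\hC$ are joined by an $M$-Martio curve, then $D$ is $C(M)$-uniform.
\end{lemma}

\begin{proof}
We claim that if $a,b\in D$ satisfy $\sigma(a,b)\le4r$ and $d_D(a),d_D(b)\ge r/(8M)$, then they are joined by a curve in $D$ of length at most $C(M)r$ on which $d_D\ge r/C(M)$.

Let $\gamma$ be an $M$-Martio curve from $a$ to $b$. By \eqref{eq:cigar} we have $r/(8M)\le(1+4M)d_D$ on $\gamma$, so $d_D\ge s\coloneqq r/(40M^2)$ there. Set $R=32Mr$. If some $z\in\gamma$ has $\sigma(z,a)=R$, then \eqref{eq:martio} gives
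$$8\sigma(b,\zeta)\le\sigma(z,\zeta)\le R+4r+\sigma(b,\zeta)\quad\text{for all }\zeta\in\partial D,$$
and hence $\partial D\subset B(a,R/2)$. In that case we replace the part of $\gamma$ between its first and last points on $\partial B(a,R)$ by an arc of this circle. In all cases we now have a curve from $a$ to $b$ in $D\cap\br B(a,R)$ on which $d_D\ge s$. It is covered by at most $C(M)$ disks of radius $s/4$ centered on it, two of which are centered at $a$ and $b$. By connectedness, there is a sequence of distinct disks from the first of these to the second in which consecutive disks meet. The polygon through their centers proves the claim.

Now let $x,y\in D$ be distinct and set $r_j=2^{-j-1}\sigma(x,y)$ for $j\ge0$. On an $M$-Martio curve from $x$ to $y$ choose points $x_j,y_j$ with $\sigma(x_j,x)=\sigma(y_j,y)=r_j$. By \eqref{eq:cigar}, $d_D(x_j),d_D(y_j)\ge r_j/(4M)$. Apply the claim to the pair $x_0,y_0$ with $r=r_0$, and to the pairs $x_j,x_{j+1}$ and $y_j,y_{j+1}$ with $r=r_j$. The resulting curves concatenate to a curve from $x$ to $y$ of length at most $C(M)\sigma(x,y)$. A point on a piece with $r=r_j$ has $d_D\ge r_j/C(M)$, and the subcurve from it to one of $x,y$ has length at most $C(M)r_j$.
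\end{proof}

\subsection{Limits of circle domains}

\begin{lemma}[Roundness of the limit]\label{lemma:round}
Let $D$ be an $A$-uniform domain and let $D_n$ be finitely connected circle domains. Suppose that each compact subset of $D$ lies in $D_n$ for all large $n$, and that
\begin{align}\label{eq:close}
\lim_{n\to\infty}\,\sup_{\xi\in D_n}\dist(\xi,D)=0.
\end{align}
Then $D$ is a circle domain.
\end{lemma}

\begin{proof}
Let $p,q$ be distinct points of a component $F$ of $\hC\setminus D$, and let $0<\varepsilon<\sigma(p,q)/2$. We claim that, for all large $n$, some component of $\hC\setminus D_n$ meets both $\br B(p,\varepsilon)$ and $\br B(q,\varepsilon)$.

Let $n$ be so large that the supremum in \eqref{eq:close} is less than $\eta=\varepsilon/(3A+1)$. If there is no such component, then $p$ and $q$ lie in different components of the set $\br B(p,\varepsilon)\cup\br B(q,\varepsilon)\cup(\hC\setminus D_n)$, which is a finite union of closed disks and points. They are therefore separated by a Jordan curve $J$ that misses this set. Cut $J$ at points $a_i$ into arcs of diameter less than $\eta$. Choose $a_i'\in D$ with $\sigma(a_i,a_i')<\eta$, and join $a_i'$ to $a_{i+1}'$ by a curve in $D$ of length less than $3A\eta$. This curve and the corresponding arc of $J$ both lie in the convex disk $B(a_i,\varepsilon)$, which omits $p$ and $q$. So $J$ is homotopic in $\hC\setminus\{p,q\}$ to a loop in $D$. That loop must also separate $p$ from $q$, contrary to the connectedness of $F$. The claim follows.

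Thus there are components $F_n$ of $\hC\setminus D_n$ whose distances from $p$ and $q$ tend to $0$. After passing to a subsequence, they converge in the Hausdorff sense to a closed disk $B$ that contains $p$ and $q$. Our first assumption implies that $B\cap D=\emptyset$, so $B\subset F$. Now apply the claim to the center $p'$ of $B$ and any other point $q'\in F$. For large $n$ the disk $F_n$ contains a fixed neighborhood of $p'$, so for small $\varepsilon$ the component provided by the claim is $F_n$. Hence $\dist(q',F_n)\to0$ and $q'\in B$. We conclude that $F=B$.
\end{proof}

\subsection{Rigidity}
We use the Circle Index Lemma \cite[Lemma 2.2]{HS}: if $\psi$ is an orientation-preserving homeomorphism without fixed points between two positively oriented circles in $\C$, then the loop $\zeta\mapsto\psi(\zeta)-\zeta$ has non-negative winding number about $0$.

\begin{prop}[Rigidity]\label{prop:rigid}
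Let $h\colon D\to D^*$ be a conformal map between circle domains that contain $\infty$, with $h(w)=w+O(1/w)$ near $\infty$. Suppose that any two points of $D$ are joined by a curve $\gamma$ such that $\gamma$ and $h\circ\gamma$ are $M$-Martio curves in $D$ and $D^*$, respectively. Then $h$ is the identity.
\end{prop}

\begin{proof}
The function $H(w)=h(w)-w$ is bounded and holomorphic in $D$, with $H(\infty)=0$. If $\partial D$ is a single point, then $H=0$ by Liouville's theorem. The hypotheses are symmetric in $h$ and $h^{-1}$, so we may assume that $\partial D$ and $\partial D^*$ both have at least two points.

\medskip\noindent
\textbf{Step 1: Extension to the sphere.} Let $x_j,y_j\in D$ tend to the same point $\xi\in\partial D$, and join them by curves $\gamma_j$ as in the statement. Using \eqref{eq:martio} with a fixed $\zeta\in\partial D\setminus\{\xi\}$, we see that $\gamma_j$ shrinks to $\xi$. Hence $d_{D^*}$ tends to $0$ uniformly on $h\circ\gamma_j$. Applying \eqref{eq:cigar} at a point of $h\circ\gamma_j$ equidistant from the endpoints, we get $\sigma(h(x_j),h(y_j))\to0$. Thus $h$ extends continuously to $\br D$. The same holds for $h^{-1}$, so the extension is a homeomorphism onto $\br{D^*}$. In particular, it matches the boundary circles of $D$ with those of $D^*$.

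Extend $h$ radially from each complementary disk of $D$ onto the corresponding disk of $D^*$. On either side only finitely many disks exceed any given diameter, so the result is a homeomorphism of $\hC$. It preserves orientation, being conformal in $D$. Accordingly, $H$ extends to a continuous function $\hC\to\C$.

\medskip\noindent
\textbf{Step 2: The set $H(\partial D)$ has area zero.} Let $r>0$ be small. In this step $C$ denotes constants independent of $r$. Set $U_r=\{x\in D\cap\C:\dist_e(x,\partial D)<r\}$, and let $\{a_i\}$ be a maximal subset of $D\cap\partial U_r$ with mutual Euclidean distances at least $r/2$.

Join a point $x\in U_r$ to $\infty$ by a curve as in the statement. It contains a point $z\in\partial U_r$, and $|z-a_i|<r/2$ for some $i$. We apply \eqref{eq:martio} in $D$ and in $D^*$, with $y=\infty$ and with $\zeta$ a boundary point closest to $z$, respectively $h(z)$. Since $x,z,h(x),h(z)$ and both boundaries lie in a fixed bounded subset of $\C$, this gives
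$$|x-z|\le Cr\quad\text{and}\quad|h(x)-h(z)|\le C\dist_e(h(z),\partial D^*).$$
By Koebe's distortion theorem, $\dist_e(h(a_i),\partial D^*)$ and $|h(z)-h(a_i)|$ are at most $4r|h'(a_i)|$. Therefore
$$|H(x)-H(a_i)|\le Cr(1+|h'(a_i)|).$$
So $H(U_r)$, and by continuity $H(\partial D)$, is covered by finitely many closed disks with these radii. The Euclidean disks of radius $r/4$ about the points $a_i$ are disjoint and lie in $U_{2r}$. By the subharmonicity of $|h'|^2$, the area of $H(\partial D)$ is at most
$$C\sum_ir^2(1+|h'(a_i)|^2)\le C\int_{U_{2r}}(1+|h'|^2).$$
The integral is finite, as $h(U_{2r})$ is bounded. It tends to $0$ with $r$, because the sets $U_{2r}$ decrease to the empty set.

\medskip\noindent
\textbf{Step 3: Counting zeros.} Suppose that $H$ is not constant in $D$. Then $H(D)$ is open, so by Step 2 it contains a point $c\ne0$ outside $H(\partial D)$. The zero set of $H-c$ is compact and misses $\partial D\cup\{\infty\}$. It therefore consists of a non-empty finite subset of $D$ and a subset of the interiors of finitely many complementary disks. Since $H(\infty)\ne c$, the winding number of $H-c$ along a large circle is $0$. On the other hand, it is the sum of the multiplicities of the zeros in $D$ and the winding numbers along the boundaries of those disks. The multiplicities are positive, and the winding numbers are non-negative by the Circle Index Lemma applied to $\psi=h-c$. This contradiction shows that $H=H(\infty)=0$ in $D$.
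\end{proof}

\section{Uniformization of Gromov hyperbolic domains}\label{section:main}

\subsection{Approximating maps}
The next statement combines Koebe's uniformization theorem for finitely connected domains, the compactness of normalized univalent functions, and Carath\'eodory's kernel theorem.

\begin{theorem}[{\cite[Chapter V, \S\S5--6]{Goluzin}}]\label{theorem:classical}
Let $\Omega\subsetneq\hC$ be the union of an increasing sequence of finitely connected domains $\Omega_n$ that contain $\infty$. There exist conformal maps $f_n$ of $\Omega_n$ onto circle domains $D_n$ with $f_n(w)=w+O(1/w)$ near $\infty$. Along a subsequence, $f_n$ converges locally uniformly to a conformal map $f$ of $\Omega$ onto a domain $D$, and
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{kernel:in} each compact subset of $D$ lies in $D_n$ for all large $n$,
\item\label{kernel:out} each $\zeta\in\partial D$ is the limit of a sequence of points $\zeta_n\in\hC\setminus D_n$.
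\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{theorem:main}}
After a rotation of the sphere we have $\infty\in\Omega$, and we take $o=\infty$. Apply Theorem \ref{theorem:classical} to the domains $\Omega_n$ of Theorem \ref{theorem:gh}, and let $M=M(\delta)$ be the constant of Proposition \ref{prop:cross}.

\medskip\noindent
\textbf{Existence.} Let $x,y\in\Omega$, $z\in[x,y]$, and $\zeta\in\partial D$. Apply Proposition \ref{prop:cross}\,\ref{cross:n} to $f_n$ and to points $\zeta_n\notin D_n$ that tend to $\zeta$. Letting $n\to\infty$, we find that $f([x,y])$ is an $M$-Martio curve in $D$. By Lemma \ref{lemma:uniform}, $D$ is uniform. By Lemma \ref{lemma:round}, it is a circle domain once we verify \eqref{eq:close}.

Suppose instead that, along a subsequence, there are points $b_n\in\Omega_n$ with $\dist(f_n(b_n),D)\ge\eta>0$. Fix $m>0$. Since $f_n\to f$ uniformly on $K_m$, we have $b_n\notin K_m$ for large $n$. Let $z_n\in[b_n,\infty]$ satisfy $k(z_n,\infty)=m$, and let $w_m$ be a limit point of these points. For $\zeta\in\partial D$ and $\zeta_n$ as above, Proposition \ref{prop:cross}\,\ref{cross:n} with $x=b_n$ and $y=\infty$ gives
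$$\sigma(f_n(z_n),f_n(b_n))\,\sigma(\infty,\zeta_n)\le\pi M\sigma(f_n(z_n),\zeta_n).$$
Choosing $\zeta$ closest to $f(w_m)$ and passing to the limit, we obtain
$$\eta\,d_D(\infty)\le\pi M\,d_D(f(w_m)).$$
As $m\to\infty$, the point $w_m$ leaves every compact subset of $\Omega$, so the right-hand side tends to $0$. This contradiction proves \eqref{eq:close}.

\medskip\noindent
\textbf{Uniformity and uniqueness.} Let $f^*$ be any conformal map of $\Omega$ onto a circle domain. By Proposition \ref{prop:cross}\,\ref{cross:all} and Lemma \ref{lemma:uniform}, its image is $A$-uniform with $A$ depending only on $\delta$. Choose a M\"obius transformation $T$ such that $T(f^*(w))=w+O(1/w)$ near $\infty$; the limit map $f$ has the same normalization. By Proposition \ref{prop:cross}\,\ref{cross:all}, both $f$ and $T\circ f^*$ take geodesics to $M$-Martio curves. Hence Proposition \ref{prop:rigid} applies to $h=T\circ f^*\circ f^{-1}$ and yields $T\circ f^*=f$. \qed

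\end{document}
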